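\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[cmtip,all]{xy}
\usepackage{hyperref}
\calclayout

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\newcommand{\id}{\mathrm{id}}
\newcommand{\hotimes}{\mathbin{\widehat{\otimes}}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Lcal}{\mathcal{L}}
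\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Xfrak}{\mathfrak{X}}
\newcommand{\pfrak}{\mathfrak{p}}
\newcommand{\nfrak}{\mathfrak{n}}

\begin{document}

\title[The analytic Emerton--Gee stack]{A short proof of the geometric properties of the analytic Emerton--Gee stack}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K/\Qp$ be an extension of degree $d$. Mikami recently proved a conjecture of Emerton, Gee, and Hellmann: the $(\varphi,\Gamma_K)$-modules of rank $n$ over the Robba ring form a rigid analytic Artin stack, which is a normal local complete intersection of pure dimension $dn^2$. We give a shorter proof. The contraction principle embeds any affinoid family in a smooth chart, so no representability criterion is needed. One tangent space computation then shows that the obstructed locus has codimension at least $2d$, without auxiliary stacks or an induction on $n$.
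\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection{Background}
Fix a finite extension $K/\Qp$ of degree $d$ and an integer $n\geq 1$. The \textit{analytic Emerton--Gee stack} $\Xfrak_n$ of \cite[Definition 5.1.15]{EGH25} is the \'etale stack whose points over an affinoid $\Qp$-algebra $A$ are the $\Gal(\overline K/K)$-equivariant vector bundles of rank $n$ on the Fargues--Fontaine curve $X_{\mathbb{C}_p}\times\Spa A$. Equivalently, they are the $(\varphi,\Gamma_K)$-modules of rank $n$ over the Robba ring $\Rcal_A$ (\cite[Theorem 5.1.5 and the discussion following it]{EGH25}), and we use this description throughout. The stack is the Galois side of the conjectural categorical $p$-adic Langlands correspondence for locally analytic representations.

Our purpose is to reprove the following theorem, which was \cite[Conjecture 5.1.19]{EGH25}.

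\begin{theorem}[Mikami \cite{Mik26}]\label{thm:main}
The stack $\Xfrak_n$ is a rigid analytic Artin stack of pure dimension $dn^2$, and it is both normal and a local complete intersection.
\end{theorem}

The counterparts for \'etale $(\varphi,\Gamma)$-modules and Galois deformation rings are due to Emerton--Gee \cite{EG23} and B\"ockle--Iyengar--Pa\v{s}k\={u}nas \cite{BIP23}. Work of Hellmann--Hernandez--Schraen reported in \cite[Section 5.1]{EGH25} gives charts near classical points, and the geometric properties near such points for $n=2$. According to \cite{Mik26}, convergent versal deformations at classical points also appear in work in preparation of R.~Li. As far as we know, \cite{Mik26} contains the only previous proof of the whole theorem. That paper also proves representability for groups other than $\GL_n$, which we do not consider.

\subsection{Statements of the main results}

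\subsubsection{Representability}
Neighborhoods of classical points need not cover a rigid space. Mikami overcomes this by constructing fiberwise versal families at arbitrary points, order by order, and by proving a rigid analytic version of Artin's criterion. We instead construct a chart around a whole family at once.

\begin{theorem}[Theorem \ref{thm:chart} and Corollary \ref{cor:relative dimension}]
Every morphism $\Spa A\to\Xfrak_n$ from an affinoid factors as a closed immersion $\Spa A\to U$ followed by a smooth morphism $U\to\Xfrak_n$. For some integers $N$ and $b$, the space $U$ is cut out by $b$ equations in a smooth affinoid of pure dimension $N$, and $U\to \Xfrak_n$ has relative dimension $N-b-dn^2$.
\end{theorem}

A $(\varphi,\Gamma)$-module is a solution of the quadratic equation $\varphi\gamma=\gamma\varphi$ in a Banach module. We embed $\Spa A$ in a ball, lift $\varphi$ and $\gamma$ arbitrarily, and add finitely many parameters. On a small tube around $\Spa A$, the contraction principle solves the equation up to an error with finitely many components. Their zero locus is $U$, and the infinitesimal lifting property is checked directly. No assumption is made on $A$ or on the cohomology of the family.

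\begin{remark}
This is Kuranishi's finite-dimensional reduction \cite{Kur65}, carried out along a closed subspace rather than at a point. Splitting a Banach Herr complex to obtain convergent equations, and the continuity of a small perturbation of the $\Gamma$-action, already occur in \cite[Section 4]{Mik26}.
\end{remark}

\subsubsection{Geometric properties}
Call $D$ \textit{obstructed} if $H^2(\ad D)\neq0$. The rest of Theorem \ref{thm:main} follows by commutative algebra from the next bound, which is proved in \cite{Mik26} with $2$ in place of $2d$.

\begin{theorem}[Theorem \ref{thm:codimension}]
The obstructed locus of $\Xfrak_n$ has dimension at most $dn^2-2d$.
\end{theorem}

It is enough to bound one tangent space of a smooth open part of this locus, so we may shrink that part as often as we like. After shrinking, the family has a filtration that cannot be refined, and its graded pieces are automatically unobstructed. Tangent vectors preserve the filtration, and they preserve the ratio of the determinants of two of the pieces. The Euler characteristic formula then gives the bound.

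\begin{remark}
The reduction to the obstructed locus follows \cite{Mik26} and, for Galois representations, \cite{BIP23}. From \cite[Section 5]{Mik26} we also take the idea of producing subobjects as kernels of maps to a Tate twist, and the inequality in Lemma \ref{lem:rank bound}. We do not need the parabolic stacks, stratifications, and Pl\"ucker relations used there. No result of \cite{Mik26} is assumed.
\end{remark}

\subsection{Outline of the paper}
Section 1 treats Banach modules on tubes. Section 2 states the results on $(\varphi,\Gamma)$-modules that we quote and sets up the quadratic equation. The charts are built in Section 3, and the obstructed locus is bounded in Section 4.

\subsection{Convention}
\begin{itemize}
\item Affinoid algebras and rigid spaces are over $\Qp$. We write $B_A=B\hotimes_{\Qp}A$, and also denote other base changes by subscripts. Linear and bilinear maps of Banach modules are continuous.
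\item At a classical point $x$ of a rigid space $S$, the residue field is $k(x)$, and the tangent space $T_xS$ is the space of $k(x)[\epsilon]$-points lifting $x$, where $\epsilon^2=0$.
\item A rigid analytic Artin stack is an \'etale stack $\Xfrak$ with a smooth surjection $U\to\Xfrak$ from a rigid space, whose diagonal is representable by quasi-analytic spaces (a class containing all rigid spaces). It is normal, or a local complete intersection, if $U$ is. Its dimension at the image of a classical point $x\in U$ is $\dim_xU$ minus the relative dimension of $U\to\Xfrak$ at $x$.
\end{itemize}

\section{Preliminaries on rigid geometry}

\subsection{Banach modules on tubes}\label{subsec:tubes}
Let $T$ be an affinoid algebra, and let $c_0(T)$ be the Banach module of sequences in $T$ tending to zero. We call a Banach $T$-module \textit{projective} if it is a topological direct summand of $c_0(T)$. By the open mapping theorem, maps from such a module lift along surjections of Banach modules. An affinoid algebra $B$ is a Banach space of countable type, hence a summand of $c_0(\Qp)$. So finite projective $B_T$-modules are projective Banach $T$-modules.

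\begin{lemma}\label{lem:homotopy}
If a bounded complex $(E^\bullet,\partial)$ of projective Banach $T$-modules is exact in positive degrees, then there is a map $\sigma$ of degree $-1$ with $\partial\sigma+\sigma\partial=1$ in those degrees. A quasi-isomorphism between bounded complexes of projective Banach $T$-modules remains one after applying $-\hotimes_TJ$, for any Banach $T$-module $J$.
\end{lemma}
\begin{proof}
By descending induction on $i>0$, define $\sigma$ on $E^i$ by lifting $1-\sigma\partial\colon E^i\to\Ker\partial$ to $E^{i-1}$. For the second assertion, apply the first to a shift of the cone.
\end{proof}

Let $I=(f_1,\dots,f_c)\subset T$ be an ideal and $A=T/I$. The algebras
\[T_m=T\langle X_1,\dots,X_c\rangle/(p^mX_i-f_i)_i\]
define decreasing affinoid open neighborhoods of $\Spa A$ in $\Spa T$, and $T_m/IT_m=A$. To \textit{shrink} $T$ along $I$ means to replace it by $T_m$ for a sufficiently large $m$.

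Fix a residue norm on $T$ and give $A$ and $T_m$ the quotient norms. By the open mapping theorem, there is $C>0$ such that every $x\in I$ can be written $\sum a_if_i$ with $|a_i|_T\leq C|x|_T$. Decomposing any $x\in T$ as an element of $I$ plus an element of norm close to $|x|_A$, we obtain
\begin{equation}\label{eq:norm}
|x|_{T_m}\leq\max\{|x|_A,\ Cp^{-m}|x|_T\}.
\end{equation}
Realize projective Banach modules as summands of $c_0(T)$, and extend maps by zero on the complements. Vectors, linear maps, and bilinear maps then have bounded arrays of coordinates in $T$. We measure them by the supremum norm of these arrays, and \eqref{eq:norm} holds for them too. In particular, their norms stay bounded as $m\to\infty$, and tend to zero if they vanish modulo $I$.

\begin{lemma}\label{lem:tube}
Let $E$ and $E^i$ be projective Banach $T$-modules. Each of the following conclusions holds after shrinking $T$ along $I$.
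\begin{enumerate}
\item If $\theta\colon E^0\to E^1$ is linear and bijective modulo $I$, then it is bijective.
\item If a complex $E^0\to E^1\to E^2\to0$ is exact modulo $I$ in degrees $1$ and $2$, then $E^\bullet\hotimes_TJ$ is exact in these degrees for every Banach $T$-module $J$.
\item Let $y_0\in E$, let $\lambda\colon E\to E$ be linear, and let $\beta\colon E\times E\to E$ be bilinear. If $y_0$ and $\lambda$ vanish modulo $I$, then $y=y_0+\lambda(y)+\beta(y,y)$ has a solution that vanishes modulo $I$.
\item If $B$ is an affinoid algebra, a given finite projective $B_A$-module of rank $n$ lifts to a finite projective $B_T$-module of rank $n$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Lift the inverse to a map $\theta'$. After shrinking, $1-\theta\theta'$ and $1-\theta'\theta$ have norm less than $1$.

(2) Lift the homotopy given over $A$ by Lemma \ref{lem:homotopy} to a map $\sigma$. By (1), the map of complexes $\theta=\partial\sigma+\sigma\partial$ becomes invertible in degrees $1$ and $2$. A cocycle $x$ of $E^\bullet\hotimes_TJ$ in either degree then equals $\partial\sigma\theta^{-1}x$.

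(3) Shrink until $|\lambda|<1$ and $|\beta||y_0|<1$. The right-hand side is then a contraction of the ball $|y|\leq|y_0|$. Its iterates starting at $0$ vanish modulo $I$, and so does their limit.

(4) Write the module as the image of an idempotent matrix $e$, and lift $2e-1$ to a matrix $w$ over $B_T$. Since $w^2-1$ vanishes modulo $I$, the binomial series for $(w^2)^{-1/2}$ converges after shrinking. Then $(1+w(w^2)^{-1/2})/2$ is an idempotent lifting $e$. The locus where its rank is not $n$ is the support of an idempotent of $B_T$ that vanishes modulo $I$. After further shrinking this last idempotent has small norm, so it is zero.
\end{proof}

\subsection{Smoothness and flatness}
We use the infinitesimal criterion for smoothness: a morphism $X\to Y$ of rigid spaces is smooth if $X(R')\to X(R)\times_{Y(R)}Y(R')$ is onto for every surjection $R'\to R$ of affinoid algebras with square-zero kernel. Indeed, locally $X$ is defined by an ideal $\mathfrak a$ in a ball over $Y$. Lifting to the thickening defined by $\mathfrak a^2$ splits the conormal sequence, and the Jacobian criterion applies (\cite[Section 1.6]{Hub96}).

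We also use generic flatness.

\begin{theorem}[{\cite[Theorem 1.1 (1)]{BH22}}]\label{thm:generic flatness}
A quasi-compact morphism of rigid spaces over $\Qp$ with reduced target is flat over a dense open subset of the target.
\end{theorem}

\section{Preliminaries on $(\varphi,\Gamma)$-modules}

\subsection{Cohomology}
We follow \cite[Section 2]{KPX14}. Let $\Gamma=\Gal(K(\mu_{p^\infty})/K)$, and let $\Delta$ be its $p$-torsion subgroup, which is trivial unless $p=2$. Choose $\gamma\in\Gamma$ generating $\Gamma/\Delta$ topologically.

The Robba ring of $K$ over $A$ is $\Rcal_A=\bigcup_r\Rcal_A^{(0,r]}$, where $\Rcal^I_A$ is the ring of functions on the product of $\Spa A$ with the annulus attached to an interval $I$. Endpoints are always rational and sufficiently small. The group $\Gamma$ acts on $\Rcal_A^I$, and $\varphi\colon\Rcal_A^I\to\Rcal_A^{I/p}$ is finite free. A \textit{$(\varphi,\Gamma)$-module over $\Rcal_A^{(0,r]}$} is a finite projective module $D^{(0,r]}$ with an isomorphism $\varphi^*D^{(0,r]}\cong D^{(0,r/p]}$ and a commuting continuous semilinear action of $\Gamma$. A \textit{$(\varphi,\Gamma)$-module over $A$} is the base change $D$ of such an object to $\Rcal_A$. Its rank is locally constant on $\Spa A$.

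We write $\ad D=D^\vee\otimes D$, and $D(m)$ for the $m$-th Tate twist. The Herr complex $C^\bullet(D)$ is the Koszul complex of $\varphi-1$ and $\gamma-1$ on $D^\Delta$. Its cohomology is $H^q(D)$, and $h^q(D)=\dim_AH^q(D)$ when $A$ is a field.

\begin{theorem}[Kedlaya--Pottharst--Xiao, Liu]\label{thm:KPX}
Let $D$ be a $(\varphi,\Gamma)$-module over $A$.
\begin{enumerate}
\item The complex $C^\bullet(D)$ is quasi-isomorphic to a complex of finite projective $A$-modules in degrees $[0,2]$, and commutes with derived base change to affinoid $A$-algebras \textup{(\cite[Theorems 4.4.2, 4.4.3, 4.4.5]{KPX14})}.
\item For all small $r$, the operator $\gamma-1$ is bijective on $(D^{(0,r/p]})^{\psi=0}$, that is, on $D^{(0,r/p]}/\varphi(D^{(0,r]})$ \textup{(\cite[Theorem 3.1.1]{KPX14})}.
\item If $A$ is a field, then $h^1(D)-h^0(D)=d\rank D+h^2(D)$ and $h^2(D)=h^0(D^\vee(1))$ \textup{(\cite{Liu08}, \cite[Theorem 4.4.5]{KPX14})}.
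\item Suppose that $D$ has rank one and $A$ contains a normal closure $\widetilde K$ of $K/\Qp$. Up to a line bundle on $\Spa A$, the module $D$ is the module $\Rcal_A(\delta)$ attached to a continuous character $\delta\colon K^\times\to A^\times$. If $A$ is a field, then $h^0(D)=1$ when $\delta=\prod_{\sigma\colon K\to\widetilde K}\sigma^{-k_\sigma}$ with all $k_\sigma\in\Zbb_{\geq0}$, and $h^0(D)=0$ otherwise \textup{(\cite[Theorem 6.2.14, Proposition 6.2.8]{KPX14})}.
\end{enumerate}
\end{theorem}

In particular, for $F/\Qp$ finite, $h^0(\Rcal_F)=1$ and $h^0(\Rcal_F(m))=0$ for $m\geq1$.

Deformations to $F[\epsilon]$ of a $(\varphi,\Gamma)$-module $D$ over $F$ are self-extensions of $D$. They are classified by $H^1(\ad D)$ and have automorphism group $H^0(\ad D)$. A family $D$ over an affinoid $S$ thus has, at each classical point $x$, a linear \textit{Kodaira--Spencer map}
\[\kappa_x\colon T_xS\to H^1(\ad D_x).\]

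\subsection{Models over a closed annulus}
The passage to a closed annulus in Lemmas \ref{lem:gluing} and \ref{lem:good} is known; see \cite[Section 3]{Bel24}, which builds on \cite{KL16}. We include proofs that cover all primes $p$.

Put $B=(\Rcal_{\Qp}^{[r/p,r]})^\Delta$ and $B'=(\Rcal_{\Qp}^{[r/p,r/p]})^\Delta$. The group $\Delta$ acts freely on these annuli. Indeed, for $p=2$ a nontrivial element inverts the cyclotomic coordinate $1+\pi$, and $\pi(\pi+2)$ is a unit for small $r$. Hence $B$ and $B'$ are smooth affinoid algebras of dimension one. Restriction and Frobenius give two $\gamma$-equivariant flat maps $B_A\to B'_A$.

For a finite projective $B_A$-module $P$, let $P'$ be its base change along restriction. Define
\begin{align*}
L^0(P)&=\End_{B_A}(P),\\
L^1(P)&=\{\text{$\varphi$-semilinear maps }P\to P'\}\oplus\{\text{$\gamma$-semilinear maps }P\to P\},\\
L^2(P)&=\{\text{$\varphi\gamma$-semilinear maps }P\to P'\}.
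\end{align*}
These are projective Banach $A$-modules, and they commute with base change in $A$. Linear and $\gamma$-semilinear endomorphisms of $P$ extend to $P'$, so there is a quadratic map
\[\mu\colon L^1(P)\to L^2(P),\qquad\mu(\phi,g)=\phi g-g\phi.\]
For $z=(\phi,g)\in L^1(P)$, define linear maps $\partial_z\colon L^i(P)\to L^{i+1}(P)$ by
\[\partial_z\eta=(\phi\eta-\eta\phi,\ g\eta-\eta g),\qquad
\mu(z+\xi)=\mu(z)+\partial_z\xi+\mu(\xi).\]
Since $\partial_z\partial_z\eta=\mu(z)\eta-\eta\mu(z)$, we get a complex $L^\bullet(P,z)$ when $\mu(z)=0$.

\begin{definition}
A \textit{model of radius $r$} over $A$ is a pair $(P,z)$ as above with $\mu(z)=0$, such that the linearization of $\phi$ is bijective and $\gamma\mapsto g$ extends to a continuous semilinear action of $\Gamma/\Delta$ on $P$.
\end{definition}

Pullback along $\varphi\colon\Rcal_A^I\to\Rcal_A^{I/p}$ takes modules and semilinear maps at radius $r$ to ones at radius $r/p$. This gives $A$-linear maps $\varphi^*\colon L^i(P)\to L^i(\varphi^*P)$ compatible with $\mu$ and $\partial$.

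\begin{lemma}\label{lem:gluing}
Taking $\Delta$-invariant sections over $[r/p,r]$ is an equivalence from $(\varphi,\Gamma)$-modules over $\Rcal_A^{(0,r]}$ to models of radius $r$. It respects base change, injections, and surjections. Restriction to $(0,r/p]$ corresponds to $\varphi^*$.
\end{lemma}
\begin{proof}
By Galois descent, $P$ amounts to a $\Delta$-equivariant bundle over $[r/p,r]$. Place its $k$-th Frobenius pullback over $[r/p^{k+1},r/p^k]$, and glue consecutive pieces by the pullbacks of $\phi$. This gives a bundle over $(0,r]$ with commuting actions of $\varphi$ and $\Gamma$, whose global sections are finite projective by \cite[Proposition 2.2.7]{KPX14}. The construction is inverse to restriction, and the compatibilities follow from it.
\end{proof}

Thus every $(\varphi,\Gamma)$-module over $A$, and every morphism of such, comes from models of any small radius. We call a model \textit{good} if all the maps
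\[L^\bullet(P,z)\to L^\bullet(\varphi^*P,\varphi^*z)\to L^\bullet(\varphi^{2*}P,\varphi^{2*}z)\to\cdots\]
are quasi-isomorphisms. By Lemma \ref{lem:homotopy}, base change preserves goodness.

\begin{lemma}\label{lem:good}
Every model becomes good after finitely many pullbacks by $\varphi$. If $(P,z)$ is a good model of $D$, then $H^q(L^\bullet(P,z))\cong H^q(\ad D)$.
\end{lemma}
\begin{proof}
Write $E^I$ for the $\Delta$-invariant sections of $\ad D$ over $I$. Put $I_k=[r/p^{k+1},r/p^k]$ and $J_k=I_k\cap I_{k+1}$. Consider the commutative square
\[
\xymatrix{
\prod_{k\geq0}E^{I_k}\ar[r]\ar[d]_{\varphi-1}&\prod_{k\geq0}E^{J_k}\ar[d]^{\varphi-1}\\
\prod_{k\geq1}E^{I_k}\ar[r]&\prod_{k\geq1}E^{J_k},
}
\]
whose rows are the \v{C}ech maps $(x_k)\mapsto(x_{k+1}-x_k)$ and whose columns are $(x_k)\mapsto(\varphi x_{k-1}-x_k)$. The rows are onto because half-open relative annuli are quasi-Stein. The columns are onto by recursion on $k$, and their kernels consist of the sequences $(\varphi^kx_0)_k$. The total complex is therefore quasi-isomorphic both to the complex of row kernels and to the complex of column kernels, namely
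\[[E^{(0,r]}\xrightarrow{\varphi-1}E^{(0,r/p]}]\qquad\text{and}\qquad[E^{I_0}\xrightarrow{\varphi-1}E^{J_0}].\]
Let $C_r$ be the mapping fiber of $\gamma-1$ on the first. The mapping fiber on the second is $L^\bullet(P,z)$, as one sees by writing elements of $L^1$ as $(\alpha\phi,\beta g)$ and elements of $L^2$ as $\alpha\phi g$ with $\alpha,\beta$ linear. So $L^\bullet(P,z)\simeq C_r$, and $\varphi^*$ corresponds to $\varphi\colon C_r\to C_{r/p}$.

This last map is injective, and for all small $r$ its cokernel is acyclic by Theorem \ref{thm:KPX} (2). This proves the first assertion. The identity of $E^{(0,r/p]}$ gives a homotopy between $\varphi$ and the inclusion $C_r\to C_{r/p}$. Hence, for small $r$, the complex $C_r$ is quasi-isomorphic to $\bigcup_kC_{r/p^k}=C^\bullet(\ad D)$, which proves the second.
\end{proof}

\begin{lemma}\label{lem:open}
Let $A=T/I$, let $P$ be a finite projective $B_T$-module, and let $z\in L^1(P)$ satisfy $\mu(z)=0$. If $(P,z)$ is a model modulo $I$, then it is a model after shrinking $T$ along $I$.
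\end{lemma}
\begin{proof}
Write $z=(\phi,g)$. Lemma \ref{lem:tube} (1) applies to the linearization of $\phi$. We have $\Gamma/\Delta=\varprojlim_k\Zbb/ep^k$ for some $e\geq 1$. On $P_A$, the operators $g^{ep^k}$ tend to $1$ in norm, as one checks on finitely many affinoid generators of $B$ and module generators of $P_A$. By \eqref{eq:norm}, after shrinking we have $|g^{ep^k}-1|<1$ on $P$ for one value of $k$. So $g$ is invertible, and by the binomial theorem $g^{ep^kl}\to1$ as $k\to\infty$, uniformly in $l\in\Zbb$. The action of $\gamma^{\Zbb}$ therefore extends continuously to $\Gamma/\Delta$.
\end{proof}

\section{Representability of the analytic Emerton--Gee stack}

We begin with the diagonal (compare \cite[Theorem 5.1.20]{EGH25}).

\begin{lemma}\label{lem:diagonal}
The diagonal of $\Xfrak_n$ is representable by rigid spaces.
\end{lemma}
\begin{proof}
Let $D_1,D_2\in\Xfrak_n(A)$. By Theorem \ref{thm:KPX} (1), the functor $R\mapsto\Hom(D_{i,R},D_{j,R})$ on affinoid $A$-algebras is $R\mapsto\Ker(Q^0\otimes_AR\to Q^1\otimes_AR)$ for a map of finite projective modules. It is thus represented by a closed subspace $H_{ij}$ of a vector bundle over $\Spa A$. The functor of isomorphisms is the fiber over $(\id,\id)$ of
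\[H_{12}\times_AH_{21}\to H_{11}\times_AH_{22},\qquad(f,f')\mapsto(f'f,ff').\qedhere\]
\end{proof}

\begin{theorem}\label{thm:chart}
Let $D_A\in\Xfrak_n(A)$. There are an affinoid open subspace $M$ of a ball of some dimension $N$, a tuple $s\in\Ocal(M)^b$ with zero locus $U$, a closed immersion $\Spa A\to U$, and an extension $D\in\Xfrak_n(U)$ of $D_A$, with the following properties.
\begin{enumerate}
\item The morphism $U\to\Xfrak_n$ defined by $D$ is smooth.
\item At every classical point $x\in U$, the cokernel of the differential $\mathrm ds_x\colon T_xM\to k(x)^b$ is isomorphic to $H^2(\ad D_x)$.
\end{enumerate}
\end{theorem}
\begin{proof}
\textit{Step 1: Linear data over $A$.}
Choose a good model $(P_A,z_A)$ of $D_A$, and let $(L_A^\bullet,\partial)$ be its complex. Its cohomology is finitely generated by Lemma \ref{lem:good} and Theorem \ref{thm:KPX} (1). Choose $j\colon A^b\to L_A^2$ inducing a surjection onto $H^2$. Then
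\[\partial-j\colon L^1_A\oplus A^b\to L^2_A,\qquad(\xi,w)\mapsto\partial\xi-j(w)\]
is surjective, so it has a section $\sigma$. The quotient of its kernel by $\partial L^0_A$ is an extension of a submodule of $A^b$ by $H^1$, hence finitely generated. Lifting generators gives a map $\iota\colon A^a\to L_A^1\oplus A^b$ and an exact sequence
\begin{equation}\label{eq:over A}
L^0_A\oplus A^a\xrightarrow{\ \partial+\iota\ }L^1_A\oplus A^b\xrightarrow{\ \partial-j\ }L^2_A\to0.
\end{equation}

\textit{Step 2: The family.}
Write $A=T_0/I_0$ with $T_0$ a Tate algebra. After shrinking $T_0$ along $I_0$, lift $P_A$ to a projective $B_{T_0}$-module $P$ of rank $n$, by Lemma \ref{lem:tube} (4). Lift $z_A$ to $z_0\in L^1(P)$, and lift $j,\iota,\sigma$ to $T_0$-linear maps with the same names. No relation between the lifts is required.

Put $T=T_0\langle u_1,\dots,u_a\rangle$ and $I=(I_0,u_1,\dots,u_a)$, so that $T/I=A$. Let $u=(u_i)\in T^a$. For an unknown $y\in L^2(P_T)$, set
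\begin{equation}\label{eq:ansatz}
(z,s)=(z_0,0)+\iota(u)+\sigma(y)\ \in\ L^1(P_T)\oplus T^b,
\end{equation}
and consider the equation
\begin{equation}\label{eq:Kuranishi}
\mu(z)=j(s).
\end{equation}
The expression $\mu(z)-j(s)$ has degree at most two in $y$. Modulo $I$, its constant term is $\mu(z_A)=0$ and its linear term is $(\partial-j)\sigma(y)=y$. By Lemma \ref{lem:tube} (3), after shrinking $T$ along $I$ there is a solution $y$ vanishing modulo $I$. We fix it, and note that $(z,s)\equiv(z_A,0)$ modulo $I$.

Let $M=\Spa T$ and $U=\Spa T/(s)$. Then $\Spa A$ is a closed subspace of $U$, and $\mu(z)=0$ on $U$. Shrinking $T$ along $I$ shrinks $T/(s)$ along the image of $I$. So, by Lemma \ref{lem:open}, we may assume that $(P_U,z)$ is a model. It defines $D$.

\textit{Step 3: The linearized equation.}
Since $P$ and $j$ are defined over $T_0$, the derivations $\nabla_v=\sum v_i\,\partial/\partial u_i$ act on $L^\bullet(P_T)=L^\bullet(P)\hotimes_{T_0}T$ and commute with $j$. Differentiating \eqref{eq:Kuranishi} gives $\partial_z(\nabla_vz)=j(\nabla_vs)$. We obtain a complex $\Kcal^\bullet$ in degrees $0,1,2$:
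\begin{gather*}
L^0(P_U)\oplus\Ocal(U)^a\longrightarrow L^1(P_U)\oplus\Ocal(U)^b\xrightarrow{\ \partial_z-j\ }L^2(P_U),\\
(\eta,v)\longmapsto(\partial_z\eta+\nabla_vz,\ \nabla_vs).
\end{gather*}
By \eqref{eq:ansatz}, $(\nabla_vz,\nabla_vs)=\iota(v)+\sigma(\nabla_vy)$. Reducing modulo $I$ and applying $\partial-j$, we find $\nabla_vy\equiv0$. Hence $\Kcal^\bullet$ reduces modulo $I$ to \eqref{eq:over A}.

We may replace $(P,z,j)$ by $(\varphi^*P,\varphi^*z,\varphi^*\circ j)$ without affecting $s$, $U$, $D$, or \eqref{eq:Kuranishi}. The old complex $\Kcal^\bullet$ maps to the new one, by $\varphi^*$ on the subcomplex $L^\bullet(P_U,z)$ and by the identity on the quotient. This is a quasi-isomorphism modulo $I$, since $(P_A,z_A)$ is good. After finitely many such replacements, $(P_U,z)$ is good by Lemma \ref{lem:good}. Shrinking once more and using Lemma \ref{lem:tube} (2), we arrange that
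\begin{equation}\label{eq:exact}
H^1(\Kcal^\bullet\hotimes J)=H^2(\Kcal^\bullet\hotimes J)=0\quad\text{for every Banach $\Ocal(U)$-module $J$.}
\end{equation}
By goodness and Lemma \ref{lem:homotopy}, \eqref{eq:exact} survives all further pullbacks by $\varphi$, with $U$ now fixed.

\textit{Step 4: Proof of (1).}
Let $R'\to R$ be a surjection of affinoid algebras whose kernel $J$ has square zero. Suppose we are given $\alpha\colon T\to R$ with $\alpha(s)=0$, an object $D'\in\Xfrak_n(R')$, and an isomorphism $D'_R\cong\alpha^*D$. By Lemma \ref{lem:diagonal} and the infinitesimal criterion, it suffices to lift $\alpha$ to a point of $U(R')$ together with this isomorphism.

After pulling back by $\varphi$, we may assume that $D'$ has a model $(Q,z')$ of the same radius as $P$, and that the isomorphism comes from models. As $M$ is smooth, $\alpha$ lifts to $\alpha'\colon T\to R'$. As $Q$ is projective, the isomorphism $Q_R\cong\alpha^*P$ lifts to an identification $Q=\alpha'^*P$. Then $z'=\alpha'(z)+\xi$ with $\xi\in L^1(P_U)\hotimes J$, and $\alpha'(s)\in J^b$. By \eqref{eq:Kuranishi},
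\[0=\mu(z')=j(\alpha'(s))+\partial_z\xi.\]
Thus $(\xi,-\alpha'(s))$ is a $1$-cocycle of $\Kcal^\bullet\hotimes J$. By \eqref{eq:exact}, there are $\eta\in L^0(P_U)\hotimes J$ and $v\in J^a$ with
\[\xi=\partial_z\eta+\nabla_vz,\qquad-\alpha'(s)=\nabla_vs.\]
Define a homomorphism $\alpha''\colon T\to R'$ by $\alpha''(f)=\alpha'(f)+\sum v_i\,\alpha(\partial f/\partial u_i)$. It lifts $\alpha$ and agrees with $\alpha'$ on $T_0$, so $\alpha''^*P=Q$. The two equations say that $z'=\alpha''(z)+\partial_z\eta$ and $\alpha''(s)=0$. So $\alpha''\in U(R')$, and $1+\eta$ is the required isomorphism $(Q,z')\to(Q,\alpha''(z))$.

\textit{Step 5: Proof of (2).}
The model $(P_x,z_x)$ is good, so its complex computes $H^2(\ad D_x)$. By \eqref{eq:exact} for $J=k(x)$, the map $j_x\colon k(x)^b\to H^2(\ad D_x)$ is onto, and its kernel consists of the vectors $(\nabla_vs)(x)$. These lie in the image of $\mathrm ds_x$. Conversely, let $t\colon T\to k(x)[\epsilon]$ be a tangent vector at $x$. Choose $t^*P\cong P_x[\epsilon]$ lifting the identity, and write $t(z)=z_x+\epsilon\xi$. Then \eqref{eq:Kuranishi} gives $j_x(\mathrm ds_x(t))=\partial_{z_x}\xi$. Hence the kernel is exactly the image of $\mathrm ds_x$.
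\end{proof}

We call such a $U$ a \textit{chart}.

\begin{corollary}\label{cor:Artin}
The stack $\Xfrak_n$ is a rigid analytic Artin stack.
\end{corollary}
\begin{proof}
Take one chart for each isomorphism class of pairs $(A,D_A)$. Their disjoint union is smooth over $\Xfrak_n$, and every affinoid point of $\Xfrak_n$ lifts to it. The diagonal was treated in Lemma \ref{lem:diagonal}.
\end{proof}

\begin{corollary}\label{cor:relative dimension}
A chart $U\to\Xfrak_n$ has pure relative dimension $\rho=N-b-dn^2$. At each classical point $x\in U$, we have $\dim\Ker\kappa_x=\rho-h^0(\ad D_x)$.
\end{corollary}
\begin{proof}
Write $h^q=h^q(\ad D_x)$. The fiber $U\times_{\Xfrak_n}\Spa k(x)$ is smooth. Its tangent space $V$ at the tautological point consists of the vectors $t\in T_xU$ together with a trivialization of the deformation $t^*D$. This gives an exact sequence
\[0\to H^0(\ad D_x)\to V\to T_xU\xrightarrow{\kappa_x}H^1(\ad D_x)\to0,\]
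where $\kappa_x$ is onto by smoothness. Theorem \ref{thm:chart} (2) gives $\dim T_xU=N-b+h^2$. Hence $\dim V=N-b+h^0-h^1+h^2=\rho$ by Theorem \ref{thm:KPX} (3), and both claims follow.
\end{proof}

\section{Geometric properties of the analytic Emerton--Gee stack}

\subsection{Main theorem and reduction to a tangent space bound}
Let $U$ be a chart. By Theorem \ref{thm:chart} (2), the classical points with $H^2(\ad D_x)\neq0$ are those where $\mathrm ds_x$ has rank less than $b$. They are therefore the classical points of a reduced Zariski closed subspace $Z\subset U$.

\begin{theorem}\label{thm:codimension}
We have $\dim Z\leq\rho+dn^2-2d=N-b-2d$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}, assuming Theorem \ref{thm:codimension}]
By the Jacobian criterion, $U\setminus Z$ is smooth of pure dimension $N-b$. By Krull's height theorem, every irreducible component of $U$ has dimension at least $N-b$, so none lies in $Z$. Hence $U$ has pure dimension $N-b$. Being defined by $b$ equations in the smooth space $M$, it is a local complete intersection, and in particular Cohen--Macaulay. It is regular outside $Z$, which has codimension at least $2d\geq2$, so it is normal by Serre's criterion. Corollaries \ref{cor:Artin} and \ref{cor:relative dimension} now give the theorem, since $N-b-\rho=dn^2$.
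\end{proof}

Theorem \ref{thm:codimension} in turn follows from a statement about a single family.

\begin{theorem}\label{thm:tangent}
Let $D$ be a $(\varphi,\Gamma)$-module of rank $n$ over a non-empty smooth affinoid $S$, with $H^2(\ad D_x)\neq0$ at every classical point $x$. Then, at some classical point $x$,
\[\rank\kappa_x\leq h^0(\ad D_x)+dn^2-2d.\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:codimension}, assuming Theorem \ref{thm:tangent}]
Suppose that $Z$ is non-empty. Since it is reduced, it has a non-empty smooth affinoid open $S$ of pure dimension $\dim Z$. Take $x\in S$ as in Theorem \ref{thm:tangent}. Since $T_xS\subset T_xU$, Corollary \ref{cor:relative dimension} gives
\[\dim Z=\dim T_xS\leq\rho-h^0(\ad D_x)+\rank(\kappa_x|_{T_xS})\leq\rho+dn^2-2d.\qedhere\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:tangent}}
In this subsection, to \textit{localize} $S$ means to replace it by some non-empty connected affinoid open subspace.

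\begin{lemma}\label{lem:image}
Let $f\colon D\to D'$ be a morphism of $(\varphi,\Gamma)$-modules over a non-empty reduced affinoid $S$. After localizing, $f$ factors through a surjection $D\to E$ of $(\varphi,\Gamma)$-modules such that $E_x\to D'_x$ is injective at every classical point $x$.
\end{lemma}
\begin{proof}
Write $S=\Spa A$, and represent $f$ by a map of models $P\to Q$, with image $P_1$ and cokernel $C$. Apply Theorem \ref{thm:generic flatness} to the trivial square-zero extension $B_A\oplus C$, viewed as an affinoid $A$-algebra. After localizing, $C$ is flat over $A$. Since $Q$ is flat over $A$, so is $P_1$, and $P_{1,x}\to Q_x$ is injective for every classical point $x$. Thus $P_{1,x}$ is torsion-free, hence flat, over the regular one-dimensional ring $B_{k(x)}$. Every maximal ideal of $B_A$ lies over a classical point, so $P_1$ is projective over $B_A$ by the fiberwise criterion for flatness. Both maps $B_A\to B'_A$ are flat, so $P_1$ inherits the structure of a model. Lemma \ref{lem:gluing} gives $E$.
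\end{proof}

\begin{lemma}\label{lem:rank bound}
A $(\varphi,\Gamma)$-module $E$ over a finite extension $F/\Qp$ satisfies $h^2(E)\leq\rank E$.
\end{lemma}
\begin{proof}
In rank one this follows from Theorem \ref{thm:KPX} (3) and (4), after enlarging $F$. In general, if $h^2(E)\neq0$, duality gives a non-zero map $E\to\Rcal_F(1)$. By Lemma \ref{lem:image} over a point, $E$ has a quotient of rank one. Since $h^2$ is subadditive in exact sequences, we conclude by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tangent}]
Extension of scalars changes neither side of the inequality, so we may assume that $\Ocal(S)$ contains $\widetilde K$.

\textit{Step 1: A longest filtration.}
Consider all localizations of $S$, and all filtrations of $D$ over them whose graded pieces are non-zero $(\varphi,\Gamma)$-modules. Their lengths are at most $n$. Choose one of greatest length, with graded pieces $D_1,\dots,D_l$, and replace $S$ accordingly. Over any further localization, no $D_i$ has a non-zero proper quotient $(\varphi,\Gamma)$-module. The same then holds for duals and Tate twists of the $D_i$.

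Since $S$ is reduced, we may localize so that all the modules $H^q(D_i^\vee\otimes D_j(1))$ are free. By Theorem \ref{thm:KPX} (1), they then commute with every base change. Call a pair $(i,j)$ \textit{linked} if $\Hom(D_i,D_j(1))\neq0$. By duality, for any classical point $x$,
\begin{equation}\label{eq:linked}
(i,j)\text{ is linked}\iff H^2(D_{j,x}^\vee\otimes D_{i,x})\neq0.
\end{equation}
The modules $D_{j,x}^\vee\otimes D_{i,x}$ are the graded pieces of a filtration of $\ad D_x$. By hypothesis, a linked pair therefore exists.

\textit{Step 2: Linked pairs.}
Let $(i,j)$ be linked, and let $f$ belong to a basis of $\Hom(D_i,D_j(1))$, so that $f_x\neq0$ for all $x$. Apply Lemma \ref{lem:image} to $f$ and to its dual. By Step 1, both surjections it produces are isomorphisms. So, after localizing, $f_x$ and $f_x^\vee$ are injective for all $x$. Hence $D_i$ and $D_j$ have the same rank $m$, and $\det f_x$ is a non-zero element of $H^0(\Lcal_x)$, where
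\[\Lcal=(\det D_i)^\vee\otimes(\det D_j)(m).\]
Since $H^0(\Rcal_{k(x)}(m))=0$, this forces $i\neq j$. Localization does not change which pairs are linked. So no pair $(k,k)$ is linked, and \eqref{eq:linked} gives
\begin{equation}\label{eq:unobstructed}
H^2(\ad D_{k,x})=0\quad\text{for all $k$ and all classical points $x$.}
\end{equation}

Keep one linked pair $(i,j)$, and let $\delta$ be the character of $\Lcal$. For $c\in K^\times$, Theorem \ref{thm:KPX} (4) shows that the values of the function $\delta(c)$ at classical points lie in the countable set of products $\prod_\sigma\sigma(c)^{-k_\sigma}$. If its differential were non-zero at a classical point $x$, it would take uncountably many values on the $k(x)$-points of the smooth space $S$, by the implicit function theorem. So the differential vanishes for every $c$. Consequently, the pullback of $\Lcal$ along any tangent vector is a trivial deformation.

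\textit{Step 3: The count.}
Fix a classical point $x$ and put $F=k(x)$. Let $\pfrak\subset\ad D_x$ consist of the endomorphisms preserving the filtration. Let $\nfrak$ be the kernel of $\pfrak\to\bigoplus_k\ad D_{k,x}$, and put $e=\rank\nfrak$. Then $\rank\pfrak=n^2-e$, and $e\geq1$ because $l\geq2$. Writing $\tr_k$ for the trace on $D_{k,x}$, define
\[\tau=\tr_j-\tr_i\colon\pfrak\to\Rcal_F,\qquad\pfrak_0=\Ker\tau.\]
The induced map $\pfrak/\nfrak\to\Rcal_F$ has the section $1\mapsto m^{-1}\id_{D_{j,x}}$. So $\tau$ is onto, and $\pfrak_0/\nfrak$ is a direct summand of $\bigoplus_k\ad D_{k,x}$. By \eqref{eq:unobstructed} and Lemma \ref{lem:rank bound},
\[h^2(\pfrak_0)\leq h^2(\nfrak)\leq e.\]

For $t\in T_xS$, the deformation $t^*D$ is filtered. Trivialize its underlying module compatibly with the filtration. The $\epsilon$-terms of the actions of $\varphi$ and $\Gamma$ then define a class in $H^1(\pfrak)$ lifting $\kappa_x(t)$. The derivative of the determinant is the trace, so $\tau$ sends this class to the class of $t^*\Lcal$, which is zero by Step 2. Therefore $\rank\kappa_x\leq\dim W$, where $W=\Ker(H^1(\pfrak)\to H^1(\Rcal_F))$. There is an exact sequence
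\[0\to H^0(\pfrak_0)\to H^0(\pfrak)\to F\to H^1(\pfrak_0)\to W\to0,\]
and $h^0(\pfrak)\leq h^0(\ad D_x)$. The Euler characteristic formula for $\pfrak_0$ now gives
\begin{align*}
\rank\kappa_x-h^0(\ad D_x)&\leq h^1(\pfrak_0)-h^0(\pfrak_0)-1\\
&=d(n^2-e-1)+h^2(\pfrak_0)-1\\
&\leq dn^2-2d-(d-1)(e-1)\\
&\leq dn^2-2d.
\end{align*}
This proves Theorem \ref{thm:tangent}, and with it Theorems \ref{thm:codimension} and \ref{thm:main}.
\end{proof}

\end{document}
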